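\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\title{A short proof of Sun's super congruences with Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A19, 11A07, 11B68}

\begin{document}

\begin{abstract}
For a prime $p=2n+1>3$, Z.-W. Sun proved that
\begin{gather*}
\sum_{k=0}^{p-1}\frac{\binom{2k}k}{2^k}\equiv(-1)^n-p^2E_{p-3}\pmod{p^3},\\
\sum_{k=1}^{n}\frac{\binom{2k}k}{k}\equiv(-1)^{n+1}\frac83pE_{p-3}\pmod{p^2},\\
\sum_{k=0}^{n}\frac{\binom{2k}k^2}{16^k}\equiv(-1)^n+p^2E_{p-3}\pmod{p^3},
\end{gather*}
together with nine related congruences; here $E_{p-3}$ is an Euler number. We give short self-contained proofs of all twelve. The tools are the reduction formula for $\int(1-u^2)^m\,du$ and the equality of the sums of a symmetric array above and below its diagonal.
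\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p=2n+1$ is an odd prime, and congruences are taken in the ring of rationals with denominator prime to $p$. The Euler numbers are the integers given by
\[
\frac1{\cosh t}=\sum_{m=0}^\infty E_m\frac{t^m}{m!}.
\]
Z.-W. Sun \cite{S} discovered that $E_{p-3}$ governs several truncated sums of central binomial coefficients. His main theorem is the following; we keep his numbering.

\begin{theorem}[Sun]
For every odd prime $p=2n+1$,
\begin{align*}
\sum_{k=0}^{p-1}\frac{\binom{2k}k}{2^k}&\equiv(-1)^n-p^2E_{p-3}\pmod{p^3},\tag{1.1}\\
\sum_{k=1}^{n}\frac{\binom{2k}k}{k}&\equiv(-1)^{n+1}\frac83pE_{p-3}\pmod{p^2}\quad\text{if }p>3,\tag{1.2}\\
\sum_{k=1}^{n}\frac1{k^2\binom{2k}k}&\equiv(-1)^n\frac43E_{p-3}\pmod p\quad\text{if }p>3,\tag{1.3}\\
\sum_{k=1}^{n}\frac{4^k}{k^2\binom{2k}k}&\equiv(-1)^n4E_{p-3}\pmod p,\tag{1.4}\\
\sum_{p/2<k<p}\frac{\binom{2k}k}{k4^k}&\equiv(-1)^n2pE_{p-3}\pmod{p^2}.\tag{1.5}
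\end{align*}
\end{theorem}

The proof in \cite{S} rests on several earlier results. For (1.1) it uses an identity of Sun and Tauraso \cite{ST}, a lacunary binomial sum, and the values modulo $p^2$ of the harmonic numbers $H_{n}$ and $H_{\lfloor p/4\rfloor}$, due to E. Lehmer and Z.-H. Sun. These introduce Fermat quotients, which must then be shown to cancel. The congruences (1.2) and (1.3) are obtained together, by elimination among an identity of Staver, an identity of Ap\'ery, and the theorem of \cite{ST} that $\sum_{k=1}^{p-1}\binom{2k}k/k\equiv0\pmod{p^2}$. Later, Mattarei and Tauraso \cite{MT} developed a general method for central binomial sums over $0<k<p$, based on Dickson polynomials and functional equations of finite polylogarithms.

We need none of these results. We write the sum in (1.1) exactly as
\[
\sum_{k=0}^{p-1}\binom{p-1}k\frac1{2k+1}\bigg/\sum_{k=0}^{p-1}\binom{p-1}k\frac{(-1)^k}{2k+1}
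\]
and pair the terms about $k=n$. The middle binomial coefficient cancels from the quotient, so no Fermat quotient appears. Each of (1.2) and (1.3) is the termwise reduction of a single identity, and the two identities have a common proof. The passage from (1.3) to (1.4) and (1.5) follows Sun, with shorter proofs of the two facts it requires.

The same tools give the second theorem of \cite{S}. We write $(\frac{\cdot}{p})$ for the Legendre symbol.

\begin{theorem}[Sun]
For every prime $p=2n+1>3$, the following hold modulo $p^3$:
\begin{align*}
\sum_{k=0}^{n}\frac{\binom{2k}k}{8^k}&\equiv\Bigl(\frac2p\Bigr)+\Bigl(\frac{-2}p\Bigr)\frac{p^2}4E_{p-3},\tag{1.6}\\
\sum_{k=0}^{n}\frac{\binom{2k}k^2}{16^k}&\equiv(-1)^n+p^2E_{p-3},\tag{1.7}\\
\sum_{k=0}^{n}\frac{k\binom{2k}k^2}{16^k}&\equiv\frac{(-1)^{n+1}}4+\frac{p^2}4(1-E_{p-3}),\tag{1.8}\\
\sum_{p/2<k<p}\frac{\binom{2k}k^2}{16^k}&\equiv-2p^2E_{p-3},\tag{1.9}\\
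\sum_{p/2<k<p}\frac{k\binom{2k}k^2}{16^k}&\equiv\frac{p^2}2E_{p-3},\tag{1.10}
\end{align*}
and the following hold modulo $p^4$:
\begin{gather*}
(-1)^n\sum_{k=0}^{n}\frac{\binom{2k}k^2}{16^k}\equiv1-\frac{3p}8\sum_{k=1}^n\frac{\binom{2k}k}k,\tag{1.11}\\
\sum_{k=0}^{n}\frac{k\binom{2k}k^2}{16^k}\equiv\frac{(-1)^{n+1}}4+\frac{p^2}4(2^p-1)+(-1)^n\frac{3p}{32}\sum_{k=1}^n\frac{\binom{2k}k}k.\tag{1.12}
\end{gather*}
\end{theorem}

\begin{remark}
Sun derived Theorem 1.2 from six harmonic number identities, some of them found by computer; we use none of them. Z.-H. Sun \cite{ZS} studied sums with a parameter that extend the full sum of $\binom{2k}k^2/16^k$. Guo \cite{G} obtained a $q$-analogue of (1.7) from a $q$-WZ pair, a theorem of Wei, and $q$-analogues of the congruences of Wolstenholme and Morley. The third theorem of \cite{S} is a separate result on Bernoulli numbers and is not considered here.
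\end{remark}

Section 2 contains the whole proof of Theorem 1.1, and Section 3 that of Theorem 1.2. The remarks in those sections identify the ideas taken from earlier work.

\section{Proof of Theorem 1.1}

For $p=3$, the claims (1.1), (1.4) and (1.5) read $7/2\equiv-10\pmod{27}$, $2\equiv-4\pmod3$ and $3/16\equiv-6\pmod9$, and these are true. From now on let $p>3$. Put
\[
a_k=\frac{\binom{2k}k}{4^k}=\prod_{i=1}^k\frac{2i-1}{2i},\qquad A=\sum_{k=1}^n\frac{(-1)^k}{k^2}.
\]
For $0<k<p$ we have $\binom{p-1}k\equiv(-1)^k$ and $\frac1p\binom pk\equiv(-1)^{k-1}/k$ modulo $p$.

\begin{lemma}
Modulo $p$ we have $\sum_{k=1}^n1/k^2\equiv0$ and $A\equiv(-1)^n2E_{p-3}$.
\end{lemma}

\begin{proof}
For $1\le k\le n$, both $1/k^2$ and $k^2$ run through the quadratic residues, so the first sum is congruent to $pn(n+1)/6\equiv0$.

Let $P(x)\in\mathbb Z[x]$ be the coefficient of $t^{p-3}/(p-3)!$ in $e^{xt}/\cosh t$. Then $P(x+1)+P(x-1)=2x^{p-3}$ and $P(0)=E_{p-3}$. Also $P(1)=0$, because $e^t/\cosh t=1+\tanh t$ and $p-3$ is even and positive. By Fermat's little theorem,
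\[
\frac A2\equiv\sum_{k=1}^n(-1)^k\,2(2k)^{p-3}=(-1)^nP(p)-P(1)\equiv(-1)^nE_{p-3}\pmod p.\qedhere
\]
\end{proof}

\begin{lemma}
For every integer $m\ge0$ we have the polynomial identity
\[
\sum_{k=0}^ma_k\,t(1-t^2)^k=(2m+1)a_m\int_0^t(1-u^2)^m\,du.\tag{2.1}
\]
\end{lemma}

\begin{proof}
Both sides vanish at $t=0$. The $k$th summand has derivative
\[
(2k+1)a_k(1-t^2)^k-2ka_k(1-t^2)^{k-1}.
\]
Since $2ka_k=(2k-1)a_{k-1}$, these telescope to $(2m+1)a_m(1-t^2)^m$.
\end{proof}

\begin{remark}
Both lemmas are classical. The value of $A$ is equivalent to Lehmer's congruence \cite[(20)]{L}; see also \cite[Lemma 2.4]{S}. With $t=\sin\theta$, (2.1) is the reduction formula for $\int\cos^{2m+1}\theta\,d\theta$. The idea of obtaining a congruence by evaluating this integral in two ways goes back to Morley \cite{Mo}.
\end{remark}

\begin{proof}[Proof of (1.1)]
For $\varepsilon=\pm1$ let
\[
W(\varepsilon)=\sum_{k=0}^{p-1}\frac{w_k\varepsilon^k}{2k+1},\qquad\text{where }w_k=\binom{p-1}k.
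\]
Take $m=p-1$ in (2.1), integrate termwise, divide by $t$ and put $t^2=-\varepsilon$. This gives
\[
\sum_{k=0}^{p-1}a_k(1+\varepsilon)^k=(2p-1)a_{p-1}W(\varepsilon).
\]
The left side is $1$ for $\varepsilon=-1$, and is the sum in (1.1) for $\varepsilon=1$. That sum therefore equals $W(1)/W(-1)$.

We use only the following two properties of the integers $w_k$:
\[
w_k\equiv(-1)^k\pmod p,\qquad w_{p-1-k}\equiv w_k\pmod{p^2}.\tag{2.2}
\]
Pair the terms $k=n\pm j$, whose denominators are $p\pm2j$. Modulo $p^3$,
\[
\varepsilon^npW(\varepsilon)\equiv w_n+\sum_{j=1}^n\frac{2p^2\,w_{n+j}\,\varepsilon^j}{p^2-4j^2}
\equiv w_n\biggl(1-\frac{p^2}2\sum_{j=1}^n\frac{(-\varepsilon)^j}{j^2}\biggr).
\]
As $p\nmid w_n$, Lemma 2.1 yields
\[
\frac{W(1)}{W(-1)}\equiv(-1)^n\Bigl(1-\frac{p^2}2A\Bigr)\equiv(-1)^n-p^2E_{p-3}\pmod{p^3},\tag{2.3}
\]
which is (1.1).
\end{proof}

\begin{lemma}
We have the identities
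\begin{align*}
\frac32\sum_{k=1}^n\frac{\binom{2k}k}k&=\sum_{k=1}^{p-1}\frac1k+\sum_{k=1}^n\binom pk\Bigl(\frac1k-\frac1{p-k}\Bigr),\tag{2.4}\\
3\sum_{k=1}^n\frac1{k^2\binom{2k}k}&=\sum_{k=1}^{p-1}\frac1{k^2}+\sum_{k=1}^n\binom pk^{-1}\Bigl(\frac1{k^2}-\frac1{(p-k)^2}\Bigr),\tag{2.5}\\
3\sum_{k=1}^n\frac1{k^2\binom{2k}k}&=\sum_{k=1}^n\frac1{k^2}+\sum_{k=1}^n\frac1{k^2\binom{n+k}k}.\tag{2.6}
\end{align*}
\end{lemma}

\begin{proof}
Let $F(i,j)$ be either $\frac1i\binom{i+j}i$ or $\frac1{i^2}\binom{i+j}i^{-1}$. For $i,j\ge1$ the difference $F(i,j)-F(i,j-1)$ equals, respectively,
\[
\frac{(i+j-1)!}{i!\,j!}\qquad\text{or}\qquad-\frac{(i-1)!\,(j-1)!}{(i+j)!},
\]
and so it is symmetric in $i$ and $j$. Hence its sums over the parts $j>i$ and $j<i$ of the triangle $i+j\le p$ are equal. Telescoping in $j$, we get
\[
\sum_{i=1}^n\bigl(F(i,p-i)-F(i,i)\bigr)=\sum_{i=1}^nF(i,i-1)+\sum_{i=n+1}^{p-1}F(i,p-i)-\sum_{i=1}^{p-1}F(i,0).
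\]
Put $i=p-k$ in the sum over $i>n$, and use $\binom{2i-1}i=\frac12\binom{2i}i$. The two choices of $F$ give (2.4) and (2.5). The square $i,j\le n$, in place of the triangle, gives
\[
\sum_{i=1}^n\bigl(F(i,n)-F(i,i)\bigr)=\sum_{i=1}^n\bigl(F(i,i-1)-F(i,0)\bigr),
\]
which for the second choice of $F$ is (2.6).
\end{proof}

\begin{remark}
The second array underlies the classical transformation $\zeta(2)=3\sum_{k\ge1}k^{-2}\binom{2k}k^{-1}$, and telescoping of this kind is an instance of the Markov--WZ method; see \cite{Z}. Tauraso \cite{T1,T2} used finite identities of this type to prove congruences for sums over $0<k<p$. The identity (2.6) is \cite[Lemma 2.3]{S}. What shortens the proof here is the choice of the triangle: its diagonal stops at $k=n$, while its long side carries the coefficients $\binom pk$.
\end{remark}

\begin{proof}[Proof of (1.2)--(1.5)]
Pairing $k$ with $p-k$ and using Lemma 2.1, we have
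\[
\sum_{k=1}^{p-1}\frac1k=\sum_{k=1}^n\frac p{k(p-k)}\equiv0\pmod{p^2},\qquad\sum_{k=1}^{p-1}\frac1{k^2}\equiv0\pmod p.\tag{2.7}
\]
The $k$th terms of the last sums in (2.4) and (2.5) are
\begin{align*}
\binom pk\frac{p-2k}{k(p-k)}&\equiv-2p\,\frac{(-1)^k}{k^2}\pmod{p^2},\\
\frac p{\binom pk}\cdot\frac{p-2k}{k^2(p-k)^2}&\equiv2\,\frac{(-1)^k}{k^2}\pmod p.
\end{align*}
So the right sides of (2.4) and (2.5) are $-2pA$ modulo $p^2$ and $2A$ modulo $p$, respectively. By Lemma 2.1, this proves (1.2) and (1.3).

For $1\le k\le n$ we have $\binom{n+k}k=\prod_{i=1}^k\frac{p+2i-1}{2i}\equiv a_k\not\equiv0\pmod p$. Thus (2.6) and Lemma 2.1 turn (1.3) into (1.4).

Finally, $a_{p-1}=4^{1-p}\,p(p+1)\cdots(2p-2)/(p-1)!\equiv-p\pmod{p^2}$. For $1\le k\le n$ it follows that
\[
a_{p-k}=a_{p-1}\prod_{i=1}^{k-1}\frac{2p-2i}{2p-2i-1}\equiv-p\prod_{i=1}^{k-1}\frac{2i}{2i+1}=-\frac p{2ka_k}\pmod{p^2},
\]
which is the reflection formula of \cite[Lemma 2.1]{S}. Therefore
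\[
\sum_{k=1}^n\frac{a_{p-k}}{p-k}\equiv\frac p2\sum_{k=1}^n\frac1{k^2a_k}\pmod{p^2},
\]
and (1.4) gives (1.5).
\end{proof}

\section{Proof of Theorem 1.2}

We keep the notation of Section 2 and put
\[
D_k(\theta)=\frac{\sin(2k+1)\theta}{\sin\theta}=1+2\sum_{j=1}^k\cos2j\theta.
\]

\begin{lemma}
For every integer $m\ge0$,
\begin{align*}
\sum_{k=0}^ma_k\cos^{2k}\theta&=\frac{(2m+1)a_m}{4^m}\sum_{k=0}^m\binom{2m+1}{m-k}\frac{D_k(\theta)}{2k+1},\tag{3.1}\\
\sum_{k=0}^ma_k^2&=\frac{(2m+1)a_m}{4^m}\sum_{k=0}^m\binom{2m+1}{m-k}\frac1{2k+1}.\tag{3.2}
\end{align*}
\end{lemma}

\begin{proof}
Put $t=\sin\theta$ and $u=\sin\varphi$ in (2.1), and integrate
\[
\cos^{2m+1}\varphi=\frac1{4^m}\sum_{k=0}^m\binom{2m+1}{m-k}\cos(2k+1)\varphi
\]
termwise to get (3.1). The mean values of $\cos^{2k}\theta$ and $D_k(\theta)$ on $[0,\pi]$ are $a_k$ and $1$, so averaging (3.1) gives (3.2).
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
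Let $\mu=(-1)^na_n/4^n$ and $c_k=p\binom pk/(p-2k)$. Taking $m=n$ in Lemma 3.1 and replacing $k$ by $n-k$ on the right, we obtain
\begin{align*}
\sum_{k=0}^na_k\cos^{2k}\theta&=(-1)^n\mu\Bigl(D_n(\theta)+\sum_{k=1}^nc_kD_{n-k}(\theta)\Bigr),\tag{3.3}\\
\sum_{k=0}^na_k^2&=(-1)^n\mu\Bigl(1+\sum_{k=1}^nc_k\Bigr).\tag{3.4}
\end{align*}
Since $(p-2k)^2=p^2-4k(p-k)$, we have, modulo $p^4$,
\begin{gather*}
\mu=\prod_{k=1}^n\frac{-(p-2k)^2}{4k(p-k)}=\prod_{k=1}^n\Bigl(1-\frac{p^2}{4k(p-k)}\Bigr)\equiv1-\frac p4\sum_{k=1}^{p-1}\frac1k,\tag{3.5}\\
c_k\equiv-\frac p4\binom pk\Bigl(\frac1k-\frac1{p-k}\Bigr)\qquad(1\le k\le n).\tag{3.6}
\end{gather*}
In particular $\mu\equiv1\pmod{p^3}$ by (2.7), and $c_k\equiv(-1)^kp^2/(2k^2)\pmod{p^3}$. So (3.4) is congruent to $(-1)^n(1+p^2A/2)$ modulo $p^3$, which proves (1.7). Moreover $\mu(1+\sum c_k)\equiv\mu+\sum c_k\pmod{p^4}$, so (3.4)--(3.6) and (2.4) give (1.11).

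For (1.6), let $\chi(r)=(-1)^{(r^2-1)/8}$ for odd $r$. Then $\chi(-r)=\chi(r)$, $\chi(r+4)=-\chi(r)$ and $\chi(p)=(\frac2p)$. Also $(-1)^kD_k(\pi/4)=\chi(2k+1)$, so (3.3) at $\theta=\pi/4$ gives
\[
\sum_{k=0}^n\frac{\binom{2k}k}{8^k}\equiv\chi(p)+\frac{p^2}2\sum_{k=1}^n\frac{\chi(p-2k)}{k^2}\pmod{p^3}.
\]
The last summand is unchanged modulo $p$ under $k\mapsto p-k$. We may therefore sum over $k=2j$ with $1\le j\le n$ instead. The sum becomes $\chi(p)A/4$, and (1.6) follows from Lemma 2.1.

Next take $m=p-1$, and divide (3.2) by (3.1) at $\theta=\pi/2$, where $D_k=(-1)^k$. This shows that $\sum_{k=0}^{p-1}a_k^2=W(1)/W(-1)$, with $W$ now formed from $w_k=\binom{2p-1}{p-1-k}$. These $w_k$ satisfy (2.2), because for $0\le l<p$
\[
\binom{2p-1}l=(-1)^l\prod_{i=1}^l\Bigl(1-\frac{2p}i\Bigr)\equiv(-1)^l\binom{p-1}l^2\pmod{p^2}.
\]
Hence (2.3) applies, and subtracting (1.7) gives (1.9).

It remains to treat the sums with the factor $k$. Telescoping the relation $(4k+1)a_k^2=(2k+1)^2a_k^2-(2k-1)^2a_{k-1}^2$ gives
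\[
4\sum_{k=0}^mka_k^2=(2m+1)^2a_m^2-\sum_{k=0}^ma_k^2.\tag{3.7}
\]
We have $a_n^2=4^{p-1}\mu^2\equiv2^p-1\pmod{p^2}$, since $p^2\mid(2^{p-1}-1)^2$. So (3.7) with $m=n$ turns (1.7) into (1.8), and (1.11) into (1.12). Finally, as $a_{p-1}\equiv-p\pmod{p^2}$, the term $(2m+1)^2a_m^2$ is congruent to $p^2$ modulo $p^3$ both for $m=n$ and for $m=p-1$. Subtracting these two cases of (3.7) and using (1.9), we get (1.10).
\end{proof}

\begin{remark}
Modulo $p^3$, (3.5) is Morley's congruence, and (3.3) at $\theta=\pi/2$ is the identity behind his proof \cite{Mo}. Modulo $p^4$, (3.5) is a form of Carlitz's refinement \cite{C}. The identity (3.7) and its use for the sums with the factor $k$ appear in \cite{S}, where the identity is credited to Tauraso.
\end{remark}

\end{document}
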